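\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\def\abar{\overline{a}}
\def\bbar{\overline{b}}
\def\cbar{\overline{c}}
\def\dbar{\overline{d}}
\def\ebar{\overline{e}}
\def\xbar{\overline{x}}
\def\P{{\cal P}}
\def\U{{\cal U}}
\def\T{{\cal T}}
\def\one{{\bf 1}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{Sharp bounds for relations with uniformly bounded arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen the Laskowski--Terry characterization of mutual algebraicity to a finite test with explicit bounds. If any $N$ instances of an $r$-ary relation $R$ cut out at most $N$ cells containing $m$ pairwise disjoint tuples, then $R$ is a boolean combination of $O_r(\min\{N,\log(N+m)\})$ quantifier-free definable relations of degree $O_r((N^5m)^{r-1})$. The threshold in the test, the number of relations and the power of $m$ are optimal. We also determine exactly what $m$ measures, and prove a version for infinite arrays that requires no uniformity.
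\end{abstract}

\section{Introduction}

Mutually algebraic formulas, which are those defining relations of bounded degree, go back to \cite{DLR}, and the structures built from them were studied in \cite{Las}. Laskowski and Terry \cite{LT} proved that a structure in a finite relational language is mutually algebraic if and only if it has {\em uniformly bounded arrays}: for some $m$ and $N$, over every finite set, at most $N$ quantifier-free types have $m$ pairwise disjoint realizations. This criterion has been applied to speeds of hereditary properties \cite{LT2}, to expansions of groups \cite{CL} and to counting siblings \cite{BL1}. Braunfeld and Laskowski later found further equivalents, in terms of types over models and decompositions of models \cite{BL2} and of configurations in monadic expansions \cite{BL3}. These results are qualitative. In particular, the proof in \cite{LT} takes place in a saturated model and does not say how many relations of bounded degree are needed, or how large their degree is. For graphs there are finite arguments of this kind \cite{BBW,GHLOR,GK}, but we know of no bounds in higher arity.

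Our main result, Theorem~\ref{main}, supplies such bounds for a relation $R$ of any arity $r$ on any set, finite or infinite. Its hypothesis concerns only $N$ instances of $R$ at a time. It expresses $R$ through $O(\min\{N,\log(N+m)\})$ definable relations of degree $O((N^5m)^{r-1})$. Outside a set whose size is linear in $m$, only $O(\log 2N)$ relations and $O(N)$ parameters are needed. Both bounds on the number of relations are optimal up to a constant factor, and the power of $m$ in the degree is optimal. We do not claim this for the power of $N$ in the degree. Theorem~\ref{types} gives the same conclusions, with a larger power of $N$, under the hypothesis of \cite{LT}, which now has to be checked only over sets of size at most $(r-1)N$. Two further results refine the characterization itself. Theorem~\ref{exact} turns it into an exact equivalence for each value of $m$, and shows that the least possible degree is bounded in terms of $m$ and $r$ alone. Theorem~\ref{locfin} drops the uniform bound $m$ and characterizes the boolean combinations of locally finite relations on a given set.

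We borrow from \cite{LT} the plan of isolating the types that support arrays and forming their free products. Here the products are defined at one finite scale, by an averaging argument similar to those used for stable regularity \cite{MS,AFP}, and an interchange law for them replaces the analysis of types over models. Degrees are bounded as in the sunflower lemma \cite{ER}.

\section{Preliminaries}

Fix a non-empty set $V$ and an integer $r\ge2$, and write $[r]=\{1,\dots,r\}$. For $I\subseteq[r]$, a tuple $\abar\in V^I$ is a function from $I$ to $V$. We write $\abar_J$ for its restriction to $J$, and $\abar\bbar$ for the union of two tuples with disjoint index sets. A set {\em meets} a tuple if it contains one of its entries. An {\em $m$-array} is a set of $m$ pairwise disjoint tuples, and $X\subseteq V^I$ {\em supports} an $m$-array if it contains one. Call $X$ {\em $s$-thin} if some set of at most $s$ elements meets all of its tuples, and {\em thin} if this holds for some finite $s$. We use two facts without comment. A set of $s$ elements meets at most $s$ members of an array. If $X$ supports no $(k+1)$-array, then the entries of a maximal array show that $X$ is $|I|k$-thin.

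The {\em degree} of $Y\subseteq V^J$ is the supremum of $|\{\cbar\in Y:c_j=v\}|$ over $j\in J$ and $v\in V$. For $\emptyset\ne I\subsetneq J$ and $\ebar\in V^{J\setminus I}$, the set $\{\abar\in V^I:\abar\ebar\in Y\}$ is an {\em $I$-instance} of $Y$.

\begin{Definition}
A {\em decomposition} of $R\subseteq V^r$ is a list of relations $Y_i\subseteq V^{J_i}$, for $1\le i\le n$ and $\emptyset\ne J_i\subseteq[r]$, such that the truth value of $R(\cbar)$ is a function of the truth values of the $Y_i(\cbar_{J_i})$. Its {\em length} is $n$, and its {\em degree} is the largest degree of a $Y_i$. It is {\em over $W$} if each $Y_i$ is quantifier-free definable in $(V,R)$ with parameters from $W$. The {\em graph} of a list of relations joins two distinct elements when they occur together in a tuple of one of the relations.
\end{Definition}

A formula is {\em mutually algebraic} if it defines a relation of finite degree. A structure $M$ is {\em mutually algebraic} if every formula with parameters is equivalent to a boolean combination of such formulas, again with parameters. A {\em finite relational} language has finitely many relation and constant symbols and no function symbols. For $M$ in such a language and finite $D\subseteq M$, let $N_{\xbar,m}(D)$ count the quantifier-free $\xbar$-types over $D$ whose realizations in $M$ support an $m$-array.

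\begin{Theorem}[{\cite[Theorems 2.1 and 6.1]{LT}}]\label{old}
Let $M$ be an $L$-structure.
\begin{enumerate}
\item $M$ is mutually algebraic if and only if each atomic formula is equivalent to a boolean combination of quantifier-free mutually algebraic formulas with parameters.
\item If $L$ is finite relational, of arity at most $r$, then $M$ is mutually algebraic if and only if there are $m,N$ such that $N_{\xbar,m}(D)\le N$ for all finite $D$ and all $\xbar$ of length at most $r$.
\end{enumerate}
\end{Theorem}

We use only part (1), and only to translate our results into statements about structures. The following condition takes the place of the one in part (2). The {\em cells} of subsets $X_1,\dots,X_n$ of $V^I$ are the $2^n$ sets obtained by intersecting, for each $i$, either $X_i$ or its complement.

\begin{Definition}\label{test}
A relation $R\subseteq V^r$ {\em passes the $(m,N)$-test} if, for every non-empty $I\subsetneq[r]$ and every list of at most $N$ $I$-instances of $R$, at most $N$ of the cells support an $m$-array.
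\end{Definition}

\noindent{\bf Throughout, $R\subseteq V^r$ and $m,N,s$ are positive integers. Implied constants depend only on $r$ unless we say otherwise, and logarithms are to base $2$.}

\section{Frames of almost homogeneous classes}\label{frames}

\begin{Definition}
An {\em $(s,N)$-frame} for $R$ consists of a partition $\P_I$ of $V^I$ into at most $N$ {\em classes}, for each non-empty $I\subsetneq[r]$, such that
\begin{enumerate}
\item there are at most $N$ $I$-instances of $R$ of which all classes in $\P_I$ are boolean combinations; and
\item for every $P\in\P_I$ and every $I$-instance $X$ of $R$, one of $P\cap X$ and $P\setminus X$ is $s$-thin.
\end{enumerate}
\end{Definition}

\begin{Lemma}\label{greedy}
If $R$ has no $(rk,N)$-frame, then for some $I$ there are $N$ $I$-instances and $N+1$ disjoint boolean combinations of them, each supporting a $(k+1)$-array.
\end{Lemma}

\begin{proof}
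For each $I$, start with the partition $\{V^I\}$. As long as there are a class $P$ and an instance $X$ such that both $P\cap X$ and $P\setminus X$ support $(k+1)$-arrays, replace $P$ by these two sets. If this stops in fewer than $N$ steps for every $I$, we have a frame. Otherwise, for some $I$, the classes after $N$ steps are as required.
\end{proof}

A set that supports a long array might still be cut into many cells that do not. Lemma~\ref{count} in the Appendix controls this at a polynomial cost.

\begin{Proposition}\label{getframe}
\begin{enumerate}
\item If $R$ passes the $(m,N)$-test, then it has a $(4rN^2m,N)$-frame.
\item Let $M$ be a structure in a finite relational language $L$ of arity at most $r$. Suppose $N_{\xbar,m}(D)\le N$ whenever $\xbar$ has length less than $r$ and $|D|\le(r-1)N$. Then each atomic formula in at least two variables has an $(s,N)$-frame with $s=O_{L,r}(N^{2r-2}m)$.
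\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Suppose not, and apply Lemma~\ref{greedy} with $k=4N^2m$. Let $X$ be a $(k+1)$-array in one of the $N+1$ sets. In Lemma~\ref{count} take $D=[N]$ and $q=\lambda=1$, giving the characteristic function of the $i$th instance the support $\{i\}$. The test implies that, for each $D'\subseteq D$, at most $N$ of the $D'$-blocks have $m$ or more elements. Since $|X|>2m(1+N^2)$, some $D$-block has at least $m$ elements. Thus each of the $N+1$ sets contains a cell supporting an $m$-array, a contradiction.

(2) Argue in the same way, with $D$ the set of parameters of the $N$ instances, so that $|D|\le(r-1)N$. The functions are now the atomic formulas over $D$ in which at least one of the variables indexed by $I$ occurs. The support of a formula is its set of parameters. So $q=r-1$, the number $\lambda$ is bounded in terms of $L$ and $r$, and the $D'$-blocks are the traces on $X$ of the quantifier-free types over $D'$. With $k=2^\lambda m\sum_{i<r}((r-1)N^2)^i$, each of the $N+1$ sets contains a type over $D$ supporting an $m$-array. This contradicts the hypothesis.
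\end{proof}

\section{Free products of large classes}\label{products}

In this section and the next, fix an $(s,N)$-frame for $R$. Let $W$ be the set of parameters of the instances defining its classes, so $|W|=O(N)$. Put $\P_{[r]}=\{R,V^r\setminus R\}$, and let $\P_\emptyset$ consist of the single class $\one=V^\emptyset$. Write $[\abar]$ for the class of a tuple $\abar$. Set
$$t=Ns\qquad\hbox{and}\qquad \ell=50rt.$$

\begin{Lemma}\label{generic}
Let $I,J$ be disjoint and non-empty, $P\in\P_I$ and $\bbar\in V^J$. There is a set $S(P,\bbar)$ of at most $t$ elements such that $[\abar\bbar]$ is the same for all $\abar\in P$ not met by $S(P,\bbar)$.
\end{Lemma}

\begin{proof}
The class $[\abar\bbar]$ is determined by at most $N$ truth values $R(\abar\bbar\ebar)$, for fixed tuples $\ebar$, which are empty if $I\cup J=[r]$. As a function of $\abar$, each of these is an $I$-instance of $R$, and so is constant on $P$ outside an $s$-thin set.
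\end{proof}

Fix these sets. For $\emptyset\ne I\subsetneq[r]$ and $P\in\P_I$, choose an array $A_P\subseteq P$ that either has exactly $\ell$ members, or has fewer and is maximal. Call $P$ {\em large} in the first case. In the second case $P$ is $r\ell$-thin. If $P$ is large, then $S(P,\bbar)$ misses some tuple of $P$, and we write $P\cdot\bbar$ for the common class in Lemma~\ref{generic}.

\begin{Lemma}\label{fubini}
Let $P\in\P_I$ and $Q\in\P_J$ be large, with $I,J$ disjoint and non-empty. There are a class $P\otimes Q\in\P_{I\cup J}$ and a set $E(P,Q)$ of at most $4rt$ elements such that $P\cdot\bbar=P\otimes Q$ for all $\bbar\in Q$ not met by $E(P,Q)$.
\end{Lemma}

\begin{proof}
Call $\bbar\in Q$ {\em bad} if $S(Q,\abar)$ meets $\bbar$ for at least $\ell/4$ of the tuples $\abar\in A_P$. For an $n$-array of bad tuples, double counting gives $n\ell/4\le t\ell$, so $n\le4t$. Hence some set $E(P,Q)$ of at most $4rt$ elements meets all bad tuples.

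Suppose $\bbar,\bbar'\in Q$ are not bad. For fewer than $\ell/2$ of the $\abar\in A_P$ does $S(Q,\abar)$ meet $\bbar$ or $\bbar'$, and at most $2t$ of them are met by $S(P,\bbar)\cup S(P,\bbar')$. Any remaining $\abar$ gives
$$P\cdot\bbar=[\abar\bbar]=[\abar\bbar']=P\cdot\bbar'.$$
Let $P\otimes Q$ be this common value.
\end{proof}

We also declare $\one$ to be large, with $A_\one=\one$, and put $P\otimes\one=\one\otimes P=P$.

\begin{Lemma}\label{interchange}
Let $P_1,\dots,P_4$ be large classes with pairwise disjoint, possibly empty, index sets. If $P_1\otimes P_2$, $P_3\otimes P_4$, $P_1\otimes P_3$ and $P_2\otimes P_4$ are large, then
$$(P_1\otimes P_2)\otimes(P_3\otimes P_4)=(P_1\otimes P_3)\otimes(P_2\otimes P_4).$$
\end{Lemma}

\begin{proof}
Call a finitely supported random tuple {\em $\delta$-spread} if each element of $V$ occurs in it with probability at most $\delta$. Let $\abar,\bbar$ be independent and $\delta$-spread, with disjoint index sets. Suppose they lie in large classes $P$ and $Q$ respectively, each with probability at least $1-\epsilon$. Then
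\begin{equation}\label{prob}
\Pr\big([\abar\bbar]\ne P\otimes Q\big)\le2\epsilon+(4r+1)t\delta.
\end{equation}
This is clear if an index set is empty. Otherwise, failure requires that $\abar\notin P$, or $\bbar\notin Q$, or $E(P,Q)$ meets $\bbar$, or $S(P,\bbar)$ meets $\abar$. The last two events have probability at most $4rt\delta$ and, by independence, at most $t\delta$.

Now choose $\abar_i\in A_{P_i}$ uniformly and independently, and put $\eta=(4r+1)t/\ell\le 9/100$. For $i\neq j$, the tuple $\abar_i\abar_j$ is $(2/\ell)$-spread, and by (\ref{prob}) it lies in $P_i\otimes P_j$ with probability at least $1-\eta$. Applying (\ref{prob}) again, each side of the required equation equals $[\abar_1\abar_2\abar_3\abar_4]$ with probability at least $1-4\eta>1/2$. So the two sides are equal.
\end{proof}

\section{Tight and anchored tuples}\label{tight}

Let $E$ be the union of all the sets $E(P,Q)$ and, for each class that is not large and whose index set is not $[r]$, a set of at most $r\ell$ elements meeting all its tuples. Put $U=V\setminus E$. Every tuple from $U$ indexed by a proper subset of $[r]$ lies in a large class.

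For $J\subsetneq[r]$ and $\bbar\in V^J$, let $S(\bbar)$ be the union of $E$ and all the sets $S(P,\bbar_{J'})$ with $\emptyset\ne J'\subseteq J$. Thus $S(\bbar_{J'})\subseteq S(\bbar)$, and $S$ of the empty tuple is $E$. There are $O(N)$ classes in all, so we can fix an integer $\kappa\ge N$ with
$$\kappa=O(N^3s)\qquad\hbox{and}\qquad |S(\bbar)|\le\kappa\ \hbox{ for all }\bbar.$$

\begin{Definition}
Let $\cbar\in V^J$. For $\emptyset\ne I\subsetneq J$, say that $\cbar$ {\em splits at $I$} if $S(\cbar_{J\setminus I})$ does not meet $\cbar_I$. Call $\cbar$ {\em tight} if it splits at no $I$. Call $\cbar$ {\em anchored} if $J$ has an enumeration $j_1,\dots,j_k$ such that $c_{j_i}\in S(\cbar_{\{j_1,\dots,j_{i-1}\}})$ for every $i$.
\end{Definition}

\begin{Lemma}\label{degree}
For non-empty $J$, the tight tuples in $V^J$ and the anchored tuples in $V^J$ each form a relation of degree at most $r!\kappa^{r-1}$. At most $r!\kappa^{|J|}$ tuples in $V^J$ are anchored.
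\end{Lemma}

\begin{proof}
If $\cbar$ is tight and $j\in J$, then $J$ can be enumerated, starting from $j$, so that each later entry lies in $S$ of the preceding ones. Indeed, if $J'\subsetneq J$ has been enumerated, then $\cbar$ does not split at $J\setminus J'$. So in both cases there are at most $r!$ enumerations and, for each, at most $\kappa$ choices for every entry that has not been prescribed.
\end{proof}

The next lemma is the central step. The two tuples in it need not split in the same place.

\begin{Lemma}\label{key}
Suppose that neither of $\cbar,\dbar\in U^J$ is tight, and that $[\cbar_I]=[\dbar_I]$ for all $I\subsetneq J$. Then $[\cbar]=[\dbar]$.
\end{Lemma}

\begin{proof}
First note that if $\cbar\in U^J$ splits at $I$, then
\begin{equation}\label{split}
[\cbar_{G\cup H}]=[\cbar_G]\otimes[\cbar_H]\qquad\hbox{for all }G\subseteq I,\ H\subseteq J\setminus I.
\end{equation}
To see this, we may assume $G,H$ are non-empty. The classes $P=[\cbar_G]$ and $Q=[\cbar_H]$ are large. Since $S(P,\cbar_H)$ does not meet $\cbar_G$, the left side is $P\cdot\cbar_H$. Since $E(P,Q)$ does not meet $\cbar_H$, this equals $P\otimes Q$.

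Now let $\cbar$ split at $I$ and $\dbar$ at $I'$. Put
$$J_1=I\cap I',\quad J_2=I\setminus I',\quad J_3=I'\setminus I,\quad J_4=J\setminus(I\cup I'),$$
and $P_i=[\cbar_{J_i}]=[\dbar_{J_i}]$. Applying (\ref{split}) first to $\cbar$ and then to $\dbar$ gives
$$[\cbar]=[\cbar_I]\otimes[\cbar_{J\setminus I}]=[\dbar_I]\otimes[\dbar_{J\setminus I}]=(P_1\otimes P_2)\otimes(P_3\otimes P_4).$$
Symmetrically, $[\dbar]=(P_1\otimes P_3)\otimes(P_2\otimes P_4)$. The $P_i$ and the four inner products are classes of proper subtuples of $\cbar$, so they are large, and Lemma~\ref{interchange} applies.
\end{proof}

\begin{Proposition}\label{outside}
Let $h=\lceil\log 2N\rceil$. There are relations $Y_{J,i}\subseteq V^J$, for $\emptyset\ne J\subseteq[r]$ and $1\le i\le h$, quantifier-free definable over $W$, such that
\begin{enumerate}
\item every tuple in $Y_{J,i}\cap U^J$ is tight; and
\item for $\cbar\in V^J$, the class $[\cbar]$ is a function of the truth values $Y_{I,i}(\cbar_I)$ with $\emptyset\neq I\subseteq J$ and $i\le h$.
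\end{enumerate}
\end{Proposition}

\begin{proof}
Label the classes in each $\P_J$ by distinct binary strings of length $h$. By Lemma~\ref{key}, there is a function $\Phi_J$ of the data $([\cbar_I]:I\subsetneq J)$ that returns the label of $[\cbar]$ whenever $\cbar\in U^J$ is not tight. Define it arbitrarily on other data. Let $Y_{J,i}$ hold of $\cbar\in V^J$ when the label of $[\cbar]$ differs in its $i$th digit from the value of $\Phi_J$. This relation is a boolean combination of classes, so it is definable as required, and (1) holds. The label of $[\cbar]$ can be recovered from the value of $\Phi_J$ and the $Y_{J,i}(\cbar)$, so (2) follows by induction on $|J|$.
\end{proof}

It remains to handle the tuples that meet $E$.

\begin{Proposition}\label{inside}
$R$ has a decomposition of length $O(\min\{N,\log(N+s)\})$ and degree at most $r!\kappa^{r-1}$ over a set of $O(\kappa^{r-1})$ parameters.
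\end{Proposition}

\begin{proof}
Begin the list with the $O(\log 2N)$ relations $Y_{J,i}\cap U^J$. For each non-empty $J\subsetneq[r]$, let $B_J$ be the set of anchored tuples in $V^J$. We add subsets of $B_J$ whose truth values at $\bbar\in V^J$ determine whether $\bbar\in B_J$ and, if so, determine $P\cdot\bbar$ for every large $P\in\P_{[r]\setminus J}$. There are two ways to do this, and we take the shorter.
\begin{itemize}
\item Add $B_J$ and, for each such $P$, the set $\{\bbar\in B_J:P\cdot\bbar=R\}$. This takes at most $N+1$ relations.
\item Label the tuples of $B_J$ by distinct non-zero binary strings of a common length. For each position, add the set of tuples whose label has a $1$ there. By Lemma~\ref{degree} this takes $O(\log(N+s))$ relations.
\end{itemize}
All relations listed so far are quantifier-free definable over the union of $W$, $E$ and the entries of the tuples in the sets $B_J$. This set has size $O(\kappa^{r-1})$.

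We claim that the list determines $R(\cbar)$ for those $\cbar\in V^r$ that are not anchored. As $S$ is monotone, the union of two anchored subtuples of $\cbar$ is anchored. So there is a largest $J\subsetneq[r]$, possibly empty, with $\cbar_J$ anchored, and the list determines $J$. Put $I=[r]\setminus J$. By maximality, $S(\cbar_J)$ does not meet $\cbar_I$. In particular $\cbar_I\in U^I$, so the list determines $P=[\cbar_I]$ by Proposition~\ref{outside}. If $J=\emptyset$, we are done. Otherwise $P$ is large and $[\cbar]=P\cdot\cbar_J$, which the list also determines.

Hence some boolean combination $R'$ of the listed relations agrees with $R$ except on anchored tuples. Adding the symmetric difference of $R$ and $R'$ to the list gives a decomposition over the same parameters. Each member consists of tight tuples or of anchored tuples, so Lemma~\ref{degree} bounds the degree.
\end{proof}

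\section{Bounded arrays and bounded degree}

We can now prove the main theorem and show in what respects it is sharp.

\begin{Theorem}\label{main}
For each $r\ge2$ there is a constant $C$ with the following property. Let $V$ be a finite or infinite set, let $R\subseteq V^r$ pass the $(m,N)$-test, and put $K=N^5m$.
\begin{enumerate}
\item $R$ has a decomposition of length at most $C\min\{N,\log(N+m)\}$ and degree at most $CK^{r-1}$, over a set of at most $CK^{r-1}$ parameters.
\item There is a set $E$ of at most $CK$ elements, and a decomposition of $R$ of length at most $C\log 2N$ over a set of at most $CN$ parameters, whose members have degree at most $CK^{r-1}$ when restricted to $V\setminus E$.
\end{enumerate}
Conversely, a relation with a decomposition of length $n$ and finite degree $k$ passes the $(m',2^n)$-test, for some $m'$ depending only on $r$, $n$ and $k$.
\end{Theorem}

\begin{proof}
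Proposition~\ref{getframe}(1) gives a frame with $s=4rN^2m$, so $\kappa=O(K)$. Now (1) is Proposition~\ref{inside}, and (2) follows from Proposition~\ref{outside} and Lemma~\ref{degree}.

For the converse, let the decomposition consist of $Y_i\subseteq V^{J_i}$, and fix $I$. The {\em colour} of $\abar\in V^I$ is the list of truth values $Y_i(\abar_{J_i})$ with $J_i\subseteq I$. Given $\ebar\in V^{[r]\setminus I}$, at most $u=r(1+r^2nk)$ elements are equal or adjacent to an entry of $\ebar$ in the graph of the decomposition. If $\abar$ avoids these elements, then $Y_i$ fails at $\abar\ebar$ whenever $J_i$ meets both $I$ and its complement. So $R(\abar\ebar)$ then depends only on $\ebar$ and the colour of $\abar$.

Put $m'=2^nu+1$. A cell supporting an $m'$-array supports a $(u+1)$-array of a single colour. That colour determines, for each instance in the list, whether the cell lies inside it. Hence there are at most $2^n$ such cells.
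\end{proof}

\begin{Proposition}\label{sharp}
Let $r,m,N\ge2$.
\begin{enumerate}
\item Some $R$ passes the $(m,1)$-test, although the degrees of the members of any decomposition of $R$ sum to at least $(m-1)^{r-1}$. Moreover, every decomposition of this $R$ over a finite set has degree at least $(m-1)^{r-1}$.
\item Some $R$ passes the $(m,N)$-test, although every decomposition of finite degree has length at least $\min\{N,\log(N+m-1)\}$. After the deletion of any finite subset of $V$, length at least $\log N$ is still needed.
\item Some $R$ has no decomposition of finite degree, although any $N$ of its $I$-instances have at most $N+1$ non-empty cells, for every $I$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Put $n=m-1$. A {\em component} consists of disjoint sets $B_1,\dots,B_{r-1}$ of size $n$ and the set $B_r=B_1\times\dots\times B_{r-1}\times[n]$. It carries the $n^r$ tuples $(b_1,\dots,b_{r-1},(b_1,\dots,b_{r-1},i))$. Let $(V,R)$ be the disjoint union of infinitely many copies of a component. Every instance of $R$ is $n$-thin, so only the cell lying outside all the listed instances can support an $m$-array.

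Take a decomposition $Y_i\subseteq V^{J_i}$, which we may assume has finite degree. There are two components $B,B'$, with no edge of its graph between them, on which the unary $Y_i$ agree at corresponding elements. Given $\cbar\in R$ in $B$, replace $c_r$ by its copy in $B'$. The new tuple is not in $R$, so some $Y_i$ distinguishes it from $\cbar$. Then $J_i$ contains $r$ and some $j<r$, and $Y_i$ fails at the new tuple, so $Y_i(\cbar_{J_i})$ holds. Since $c_r$ determines $\cbar$ and $c_j$ has only $n$ possible values, $Y_i$ accounts in this way for at most $n\deg(Y_i)$ of the $n^r$ tuples. Therefore $\sum_i\deg(Y_i)\ge n^{r-1}$.

If the decomposition is over a finite set, choose $B$ to contain no parameter. The automorphisms moving only $B$ are transitive on its $n^r$ tuples, so a single $Y_i$ accounts for all of them.

(2) Let $\T$ be a family of $\min\{m-1,2^N-N\}$ subsets of $[N]$, none a singleton. Let $V$ consist of disjoint infinite sets $V_1,\dots,V_N$ and further elements $v_T$, for $T\in\T$. Put $\tau(v)=\{i\}$ for $v\in V_i$, and $\tau(v_T)=T$. Let $R(\cbar)$ hold when $c_2\in V_i$ for some $i\in\tau(c_1)$.

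If $I$ contains both or neither of $1,2$, there are at most two non-empty cells. If it contains just one of them, say $j$, then all tuples with $j$th entry in a given $V_i$ lie in one cell. Every $m$-array has a member with $j$th entry in some $V_i$. So $R$ passes the test.

In a decomposition of finite degree, suppose that $v$ and $v'$ satisfy the same members with index set $\{1\}$. For each $i$, choose $w\in V_i$ neither equal nor adjacent to $v$ or $v'$. Then $R(v,w,\dots,w)$ and $R(v',w,\dots,w)$ have the same truth value. Hence $\tau(v)=\tau(v')$. Now $\tau$ takes $\min\{N+m-1,2^N\}$ values, and at least $N$ values on any cofinite set, which gives both bounds.

(3) Let $R(\cbar)$ say that $c_1$ and $c_2$ are equivalent, for an equivalence relation with infinitely many classes, all infinite. Two $I$-instances are equal or disjoint, which bounds the number of cells. The argument in (2) rules out a decomposition of finite degree.
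\end{proof}

\begin{Remark}
For fixed $r$ and finite $V$, the proof of Theorem~\ref{main} is an algorithm running in time polynomial in $|V|+m+N$. It either finds the decompositions or correctly reports that the test fails. No array of maximum size is needed: in Lemmas~\ref{greedy} and~\ref{fubini}, and in the choice of the $A_P$, greedily chosen maximal arrays suffice. The boolean functions are given by tables on the patterns that occur.
\end{Remark}

\section{Recognizing mutually algebraic structures}

We return to the type counts of \cite{LT}. Atomic formulas in one variable have degree at most $1$, so decompositions and tests are needed only for the others.

\begin{Theorem}\label{types}
Let $M$ be a finite or infinite structure in a finite relational language $L$ of arity at most $r$. Suppose $N_{\xbar,m}(D)\le N$ whenever $\xbar$ has length less than $r$ and $|D|\le(r-1)N$. Then every atomic formula satisfies (1) and (2) of Theorem~\ref{main}, with $K=N^{2r+1}m$ and with $C$ depending only on $L$ and $r$.
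\end{Theorem}

\begin{proof}
Repeat the proof of Theorem~\ref{main} with the frame from Proposition~\ref{getframe}(2).
\end{proof}

Combining Theorems~\ref{main} and~\ref{types} with Theorem~\ref{old}(1) gives the following.

\begin{Corollary}
\begin{enumerate}
\item A structure in an arbitrary language is mutually algebraic if and only if each atomic formula passes the $(m,N)$-test for some pair $(m,N)$, which may depend on the formula.
\item If $M$ is not mutually algebraic and its language is finite relational of arity at most $r$, then for all $m$ and $N$ there are $\xbar$ of length less than $r$ and $D$ of size at most $(r-1)N$ with $N_{\xbar,m}(D)>N$.
\end{enumerate}
\end{Corollary}

If the length of a decomposition is unrestricted, then $N$ can be removed from the degree bound, and $m$ has an exact meaning. Call a relation {\em $m$-sparse} if none of its instances supports an $m$-array. Unary relations are $m$-sparse vacuously. For $m\ge2$, an $m$-sparse relation of arity at most $r$ has degree at most
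$$((r-1)!)^2(m-1)^{r-1}.$$
Indeed, suppose that some entries of a tuple are known and $k$ remain. The corresponding instance is $k(m-1)$-thin, so one further coordinate and its value can be specified in at most $k^2(m-1)$ ways.

\begin{Theorem}\label{exact}
Let $M$ be a structure in a finite relational language of arity at most $r$, and let $m\ge2$. The following are equivalent.
\begin{enumerate}
\item There are $N$ and a finite $D_0\subseteq M$ such that $N_{\xbar,m}(D)\le N$ for all finite $D\supseteq D_0$ and all $\xbar$ of length at most $r$.
\item Every atomic formula is a boolean combination of $m$-sparse quantifier-free formulas with parameters.
\end{enumerate}
\end{Theorem}

\begin{proof}
$(2)\Rightarrow(1)$. Let $D_0$ contain the parameters of the finitely many $m$-sparse formulas used. Substitute variables from $\xbar$ into some places of one of these formulas, and elements of $D$ into the others. If both kinds of entry occur, the result supports no $m$-array. So a type over $D\supseteq D_0$ that supports an $m$-array is determined by the substitutions that use variables only. Their number does not depend on $D$.

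$(1)\Rightarrow(2)$. Name the elements of $D_0$ by constants and apply Theorem~\ref{types}. We obtain a finite set $\Theta$ of quantifier-free formulas of finite degree, of which all atomic formulas are boolean combinations. Enlarge $D_0$ to contain their parameters. Each $\theta\in\Theta$ is a finite disjunction of complete quantifier-free types over $D_0$. Fix such a type $p$, regarded as a relation on $M^J$. For $\emptyset\ne I\subsetneq J$, let $Z_I$ be the set of $\bbar\in M^{J\setminus I}$ for which $p(\xbar,\bbar)$ supports an $m$-array.

We claim that $Z_I$ is finite. The graph of $\Theta$ has bounded degree, and the entries of any realization of $p$ are pairwise at distance at most $1$ in it. So if $Z_I$ is infinite, we can choose $\bbar_0,\dots,\bbar_N\in Z_I$ such that entries of different tuples are at distance at least $3$. Let $D$ consist of $D_0$ and these entries. Suppose $\abar$ satisfies $p(\xbar,\bbar_i)$, and consider a formula of $\Theta$ evaluated at entries from $\abar$ and $D$, at least one of them from $\abar$. If it involves an entry of some $\bbar_j$ with $j\ne i$, it is false. Otherwise its truth value is decided by $p$. Hence all solutions of $p(\xbar,\bbar_i)$ have the same quantifier-free type over $D$. This type supports an $m$-array, and it does not contain $p(\xbar,\bbar_j)$ for $j\ne i$. We have found $N+1$ such types, contradicting (1).

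Since $p$ has finite degree, only finitely many of its realizations extend a member of some $Z_I$. Removing these leaves an $m$-sparse relation, and each removed tuple forms an $m$-sparse relation on its own. All these relations are quantifier-free definable with parameters, and their union is $p$.
\end{proof}

In particular, uniformly bounded arrays, witnessed by $m\ge2$, give definable decompositions of degree at most $((r-1)!)^2(m-1)^{r-1}$, whatever $N$ is. The relation in Proposition~\ref{sharp}(1) is $m$-sparse, so this is optimal up to the constant factor.

\section{Infinite arrays without uniformity}

Definition~\ref{test} also makes sense for $m=\omega$. Call a relation {\em locally finite} if each element occurs in only finitely many of its tuples. The $(\omega,N)$-test alone does not yield a decomposition into such relations, as the order on $\omega$ shows. We prove that order is the only obstruction. Say that $R$ {\em has an infinite half-graph} if, for some $I$, there are $\abar_i\in V^I$ and $\bbar_j\in V^{[r]\setminus I}$, for $i,j\in\omega$, such that $R(\abar_i\bbar_j)$ has one truth value whenever $i<j$ and the other whenever $i>j$. No saturation is assumed.

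\begin{Theorem}\label{locfin}
$R$ has a decomposition into locally finite relations if and only if it has no infinite half-graph and passes the $(\omega,N)$-test for some $N$. In that case, there is such a decomposition of length $O(N)$ over a finite set.
\end{Theorem}

\begin{proof}
Suppose $R$ has such a decomposition, of length $n$. The colouring argument in Theorem~\ref{main} shows that $R$ passes the $(\omega,2^n)$-test. Given sequences $\abar_i$ and $\bbar_j$, pass to an infinite set of indices on which each coordinate is constant or injective. Consider a member $Y$ of the decomposition. Either its truth value at $\abar_i\bbar_j$ depends on at most one of $i,j$, or it holds for only finitely many $j$ for each $i$, and for only finitely many $i$ for each $j$. In both cases it is constant for $i\ne j$ on a smaller infinite set of indices. Treating the members in turn, we see that the sequences do not form a half-graph.

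For the other direction, we repeat Sections~\ref{frames}--\ref{tight} with finite sets in place of sets of bounded size. Run the process of Lemma~\ref{greedy} with infinite arrays. It stops in fewer than $N$ steps, since an infinite array has an infinite subset within one cell. This gives a frame with `thin' in place of `$s$-thin', and Lemma~\ref{generic} holds with $S(P,\bbar)$ finite. Call a class large if it supports an infinite array. Lemmas~\ref{fubini} and~\ref{interchange} need new proofs, for which we use the double limit form of stability (compare \cite{BY}).

For ultrafilters $\U$ on $V^I$ and $\U'$ on $V^J$, and a fixed tuple $\cbar$, all with disjoint index sets, we have
\begin{equation}\label{limits}
\lim_{\abar\to\U}\ \lim_{\bbar\to\U'}\,[\abar\bbar\cbar]=\lim_{\bbar\to\U'}\ \lim_{\abar\to\U}\,[\abar\bbar\cbar].
\end{equation}
Otherwise the two limits differ for some truth value $f(\abar,\bbar)=R(\abar\bbar\cbar\ebar)$. Say the left one is $1$ and the right one is $0$. Recursively choose $\abar_n$ with $\lim_{\bbar}f(\abar_n,\bbar)=1$ and $f(\abar_n,\bbar_j)=0$ for $j<n$, and then $\bbar_n$ with $\lim_{\abar}f(\abar,\bbar_n)=0$ and $f(\abar_i,\bbar_n)=1$ for $i\le n$. This produces an infinite half-graph.

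Call an ultrafilter {\em free} if it contains no thin set. Every set supporting an infinite array belongs to a free ultrafilter. For each large $P$ with non-empty index set, fix a free $\U_P$ containing $P$, and define $P\otimes Q=\lim_{\abar\to\U_P}Q\cdot\abar$. By (\ref{limits}), $\lim_{\bbar\to\U'}P\cdot\bbar=P\otimes Q$ for every free $\U'$ containing $Q$. So $\{\bbar\in Q:P\cdot\bbar\ne P\otimes Q\}$ is thin, which is Lemma~\ref{fubini}.

It follows that the product, defined by iterated limits, of free ultrafilters containing $P$ and $Q$ contains $P\otimes Q$. This product is again free. Thus each side of the equation in Lemma~\ref{interchange} is an iterated limit of $[\abar_1\abar_2\abar_3\abar_4]$ along the $\U_{P_i}$ in some order, with empty index sets omitted. Any one limit can be moved to the innermost position by (\ref{limits}): fix the variables outside it, and group those inside it into one tuple. So the order does not matter, and Lemma~\ref{interchange} holds.

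In Section~\ref{tight}, the set $E$ and all the sets $S(\bbar)$ are now finite. The proof of Lemma~\ref{degree} shows that the tight tuples form locally finite relations and that there are finitely many anchored tuples. The remaining proofs apply unchanged, with the first of the two options in Proposition~\ref{inside}.
\end{proof}

\appendix
\section{Counting elements in small blocks}

Let $X$ and $D$ be finite sets. Consider a family of functions $X\to\{0,1\}$, each assigned a {\em support}, which is a subset of $D$ of size at most $q$. Assume that at most $\lambda$ functions have any given support. For $D'\subseteq D$, two elements of $X$ are in the same {\em $D'$-block} if they agree on all functions whose support is contained in $D'$. Call a block {\em small} if it has fewer than $m$ elements.

\begin{Lemma}\label{count}
Suppose that all $D$-blocks are small and that, for each $D'\subseteq D$, at most $N$ of the $D'$-blocks are not small. Then $|X|\le2^\lambda m\sum_{i=0}^q(N|D|)^i$.
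\end{Lemma}

\begin{proof}
Put $g_q=2^\lambda m$ and $g_j=2^\lambda m+N|D|g_{j+1}$ for $j<q$. We prove the following by downward induction on $j$. The lemma is the case $F=\emptyset$, $D'=D$, $X'=X$.

\medskip\noindent{\bf Claim.} Let $F\subseteq D'\subseteq D$ with $|F|=j\le q$, and let $X'\subseteq X$. Suppose that all $D'$-blocks of $X'$ are small, and that every function with support contained in $D'$ is constant on $X'$ unless its support contains $F$. Then $|X'|\le g_j$.

\medskip
All blocks below are taken within $X'$. Over any set, it remains true that at most $N$ of them are not small. There are at most $2^\lambda$ $F$-blocks, so the small ones together have at most $2^\lambda m$ elements. If $j=q$, then the $F$-blocks are the $D'$-blocks and we are done.

Otherwise choose a chain $F=D_0\subset\dots\subset D_k=D'$ with $D_{i+1}=D_i\cup\{d_i\}$. For each remaining element there is an $i<k$ such that its $D_i$-block is not small but its $D_{i+1}$-block is small. There are at most $N|D|$ choices of $i$ and of such a $D_i$-block. Fix one, and let $X''$ be the set of elements of this block whose $D_{i+1}$-block is small. If a function with support contained in $D_{i+1}$ is not constant on $X''$, then its support contains both $F$ and $d_i$. The inductive hypothesis, applied to $F\cup\{d_i\}$, $D_{i+1}$ and $X''$, gives $|X''|\le g_{j+1}$. Summing over the choices proves the Claim.
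\end{proof}

\end{document}
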